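\documentclass[10pt, oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\textbf{Two Explicit Barriers for the Singular Equation $-\Delta u=u^{-\gamma}$ in a Critical Cone}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $\gamma>1$, Wu and Zhang determined the sharp boundary growth of the solution of
\begin{equation*}
    -\Delta u=u^{-\gamma}
\end{equation*}
with zero Dirichlet data in a truncated critical $C^{1,1}$ cone. The growth takes three different forms, according as $\gamma<2$, $\gamma=2$ or $\gamma>2$.

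We give a short proof of their theorem, in every dimension and with the same dependence of the constants. The solution is compared with one explicit upper barrier and one explicit lower barrier. Both contain a free constant, and the three cases arise from a single elementary integral when that constant is optimized. No Green function, boundary Harnack principle or iteration over scales is needed.
\end{abstract}

\noindent 2020 {\bf MSC.} 35B40, 35B51, 35J75

\section{Introduction}
\subsection{Motivation}
A positive solution of the singular Lane-Emden-Fowler equation
\begin{equation}\label{eq. main}
    -\Delta u=u^{-\gamma}
\end{equation}
is smooth in the interior, so its global regularity is decided by the rate at which it vanishes on the boundary. In smooth bounded domains this rate is known from Crandall-Rabinowitz-Tartar \cite{CRT}, Lazer-McKenna \cite{LM} and Gui-Lin \cite{GL}. For $\gamma>1$, it is the power $\frac{2}{1+\gamma}$ of the distance to the boundary. At the vertex of a cone
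\begin{equation*}
    Cone_{\Sigma}=\{r\theta:\ r>0,\ \theta\in\Sigma\},\qquad\Sigma\subseteq\mathbb{S}^{n-1},
\end{equation*}
this exponent competes with a second one.

\begin{defn}[Frequency]\label{def. frequency}
    Let $\lambda$ be the first Dirichlet eigenvalue of $\Sigma$, and let $E>0$ be its eigenfunction with $\max E=1$. The frequency of $Cone_{\Sigma}$ is the number $\phi>0$ with $\phi(\phi+n-2)=\lambda$. Equivalently, the function $H(x)=|x|^{\phi}E(x/|x|)$ is harmonic in $Cone_{\Sigma}$. The cone is called critical if $\phi=\frac{2}{1+\gamma}$.
\end{defn}

The same threshold governs the existence of supersolutions near infinity in a cone; see Kondratiev-Liskevich-Moroz-Sobol \cite{KLMS}, and Liskevich-Lyakhova-Moroz \cite{LLM} for explicit barriers in that setting. Near the vertex, Guo-Li-Zhang \cite{GLZ25} found the optimal growth in non-critical Lipschitz cones. In a critical cone they placed $u(r\vec{e_{n}})$ between multiples of $r^{\phi}(\ln\frac1r)^{\phi/2}$ and $r^{\phi}\ln\frac1r$.

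Wu-Zhang \cite{WZ} closed this gap for $C^{1,1}$ cones. Their proof begins with sharp Green function bounds, obtained from the boundary Harnack principle. A localized boundary estimate, based on the nonlinear boundary Harnack principle of \cite{GLZ25}, then describes the solution in each annulus through its value at one point. Finally, these values are shown to satisfy a discrete integral equation, which is solved. More recently, Guo-Li-Zhang \cite{GLZ26} classified the global solutions in cones. Hu-Long-Tao-Wu-Zou \cite{HLTWZ} proved joint corner and side estimates in planar domains, with rates that agree with those of \cite{WZ} at the critical angle.

In this note we show that the main theorem of \cite{WZ} follows directly from the maximum principle.

\subsection{Main result}
Let $\Omega=Cone_{\Sigma}\cap B_{1}$, and let $U\in C^{2}(\Omega)\cap C(\overline{\Omega})$ be the positive solution of
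\begin{equation}\label{eq. U}
    \begin{cases}
        -\Delta U=U^{-\gamma}&\mbox{in }\Omega,\\
        U=0&\mbox{on }\partial\Omega.
    \end{cases}
\end{equation}
For its existence and uniqueness, see \cite[Theorem 1.1]{GLZ25}. Below, $\eta(x)$ is any function comparable to $\dist(\frac{x}{|x|},\partial\Sigma)$, such as the defining function used in \cite{WZ}. The constants implicit in ``$\sim$'' depend only on $(n,\gamma,L,K)$; see Appendix~\ref{sec. notations}.

\begin{theorem}[{Wu-Zhang \cite[Theorem 1.1]{WZ}}]\label{thm. main}
    Let $n\geq2$ and $\gamma>1$, and let $Cone_{\Sigma}$ be a $C^{1,1}$ epigraphical cone with norms $(L,K)$ and frequency $\phi=\frac{2}{1+\gamma}$. For $0<|x|<\frac{1}{16}$, put $t=\ln\frac{1}{|x|}$ and define $a(t)$ and $\tau(t)$ as follows:
    \begin{itemize}
        \item[(1)] if $1<\gamma<2$, then $a(t)=t^{\frac{1}{1+\gamma}}$ and $\tau(t)=t^{\frac{1}{1-\gamma}}$;
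        \item[(2)] if $\gamma=2$, then $a(t)=(t\ln t)^{\frac13}$ and $\tau(t)=(t\ln t)^{-1}$;
        \item[(3)] if $\gamma>2$, then $a(t)=t^{\frac{\gamma-1}{1+\gamma}}$ and $\tau(t)=t^{-1}$.
    \end{itemize}
    In each case,
    \begin{equation*}
        U(x)\sim\begin{cases}
            \dist(x,\partial\Omega)^{\phi}&\mbox{in }\Omega\setminus B_{1/16},\\
            |x|^{\phi}\eta(x)^{\phi}\sim\dist(x,\partial\Omega)^{\phi}&\mbox{in }\Omega\cap B_{1/16}\cap\{\eta(x)\leq\tau(t)\},\\
            |x|^{\phi}a(t)\,\eta(x)&\mbox{in }\Omega\cap B_{1/16}\cap\{\eta(x)\geq\tau(t)\}.
        \end{cases}
    \end{equation*}
\end{theorem}

\begin{remark}
    The regularity of the cone is used only through the classical estimates $E\sim\eta$ and $|\nabla E|^{2}+E^{2}\sim1$. The proof therefore applies to any critical cone over a connected $C^{1,1}$ domain $\Sigma$, epigraphical or not, with constants depending on $\Sigma$.
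\end{remark}

\subsection{Key ideas}
With $r=|x|$, the theorem says that $U\sim r^{\phi}\max\{E^{\phi},a(t)E\}$ near the vertex. The difficulty is that the slope $a(t)$, and with it the width of the boundary layer, changes from one scale to the next. We avoid following this change by using barriers that are sharp only at one chosen scale.

We freeze the slope at an arbitrary constant $A\geq1$, and replace $r^{\phi}\max\{E^{\phi},AE\}$ by a comparable $C^{2}$ function $W$. Then $-\Delta W$ is the sum of a term that matches $W^{-\gamma}$ near the sides of the cone and a negative error, whose size is an explicit integral $F(A)$. Compensating for this error gives an upper barrier, and using up the room it leaves gives a lower barrier:
\begin{equation*}
    \overline{U}=W+MF(A)\,(1+t-E)H,\qquad\underline{U}=W-A\,(2r)^{\varepsilon}H,
\end{equation*}
where $M\sim1$ and $\varepsilon\sim F(A)/A$. Near the vertex they yield
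\begin{equation*}
    (rE)^{\phi}+\min\{A,tF(A)\}H\ \lesssim\ U\ \lesssim\ (rE)^{\phi}+\max\{A,tF(A)\}H
\end{equation*}
for every $A\geq1$. At a given point, it remains to choose $A$ so that $A\sim tF(A)$.

Several ingredients come from earlier work. The profile $\max\{s^{\phi},As\}$ and, up to constants, the quantity $F(A)$ occur in \cite[Corollary 3.2 and Lemma 4.1]{WZ}. Comparable quantities appear in the planar estimates of \cite{HLTWZ}. Barriers that are functions of a first eigenfunction, checked with the Hopf lemma, go back to \cite{CRT,LM}. The resonant term $H\ln r$ is familiar from the linear theory of conical points \cite{Ko}, and a logarithmic multiple of $H$ serves as a lower barrier in \cite{GLZ25}. Our contribution is the pair $\overline{U},\underline{U}$ and the optimization in $A$.

Section~\ref{sec. profile} constructs $W$, Section~\ref{sec. barriers} checks the two barriers, and Section~\ref{sec. proof} chooses $A$. Appendix~\ref{sec. notations} fixes the conventions. Appendix~\ref{sec. review} contains the three standard facts that we use, with proofs.

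\section{A homogeneous approximate solution}\label{sec. profile}
We write $r=|x|$, $t=\ln\frac1r$ and $E=E(x/|x|)\in(0,1]$, and $\nabla E$ denotes the gradient on the sphere. Put $b=2\phi+n-2$. The hypotheses of Theorem~\ref{thm. main} give
\begin{equation}\label{eq. exponents}
    0<\phi<1,\qquad\phi-2=-\phi\gamma,\qquad b-\lambda=\phi+(1-\phi)(\phi+n-2)\geq\phi.
\end{equation}
Since $-\Delta_{\Sigma}E=\lambda E$, a computation in polar coordinates shows that, for $f\in C^{2}(0,1]$ and $\varepsilon\in\mathbb{R}$,
\begin{gather}
    -\Delta\big(r^{\phi}f(E)\big)=r^{\phi-2}\Big[-f''(E)|\nabla E|^{2}-\lambda\big(f(E)-Ef'(E)\big)\Big],\label{eq. angular}\\
    \Delta(r^{\varepsilon}H)=\varepsilon(b+\varepsilon)\,r^{\phi-2+\varepsilon}E,\qquad-\Delta(tH)=b\,r^{\phi-2}E.\label{eq. radial}
\end{gather}

Fix a constant $A\geq1$. \emph{No implicit constant below depends on $A$.} For $0\leq s\leq1$, define
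\begin{gather*}
    m(s)=\max\{s^{\phi},As\},\qquad P(s)=\int_{0}^{s}y\,m(y)^{-\gamma}dy,\qquad F(A)=P(1),\\
    V(s)=As+\int_{0}^{1}\min\{s,y\}\,m(y)^{-\gamma}dy.
\end{gather*}

\begin{lemma}[The profile]\label{lem. profile}
    The function $V\in C[0,1]\cap C^{2}(0,1]$ satisfies $-V''=m^{-\gamma}$ and $V-sV'=P$. Moreover, for $0<s\leq1$,
    \begin{gather}
        sF(A)\leq P(s)\leq F(A),\qquad s^{2}m(s)^{-\gamma}\leq P(s),\label{eq. P}\\
        0<V(s)-As\lesssim s^{\phi},\qquad m(s)\leq V(s)\lesssim m(s).\label{eq. V}
    \end{gather}
\end{lemma}
\begin{proof}
    The function $y\,m(y)^{-\gamma}=\min\{y^{\phi-1},A^{-\gamma}y^{1-\gamma}\}$ is positive, integrable and decreasing on $(0,1]$. So $P$ is increasing and concave with $P(0)=0$, which gives \eqref{eq. P}. Next,
    \begin{equation*}
        V(s)=As+P(s)+s\int_{s}^{1}m(y)^{-\gamma}dy,\qquad V'(s)=A+\int_{s}^{1}m(y)^{-\gamma}dy,
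    \end{equation*}
    and the two identities follow. The upper bounds in \eqref{eq. V} come from
    \begin{equation*}
        0<V(s)-As\leq\int_{0}^{\infty}\min\{s,y\}\,y^{\phi-2}dy=\frac{s^{\phi}}{\phi(1-\phi)}.
    \end{equation*}
    Finally, $V(s)\geq As+s^{2}m(s)^{-\gamma}\geq m(s)$, because $s^{2}m(s)^{-\gamma}=s^{\phi}$ whenever $m(s)=s^{\phi}$.
\end{proof}

We now set $W=r^{\phi}V(E)$. This function is continuous on $\overline{\Omega}$ and vanishes on $\partial Cone_{\Sigma}$. By \eqref{eq. angular} and Lemma~\ref{lem. profile},
\begin{equation}\label{eq. W}
    -\Delta W=r^{\phi-2}\Big[m(E)^{-\gamma}|\nabla E|^{2}-\lambda P(E)\Big],\qquad r^{\phi}m(E)\leq W\lesssim r^{\phi}m(E).
\end{equation}

\section{Estimates of \texorpdfstring{$U(x)$}{U(x)} by two barriers}\label{sec. barriers}

\begin{lemma}[Upper bound]\label{lem. upper}
    For every $A\geq1$,
    \begin{equation*}
        U\lesssim(rE)^{\phi}+\big(A+(1+t)F(A)\big)H\quad\mbox{in }\Omega.
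    \end{equation*}
\end{lemma}
\begin{proof}
    Let $Z=(1+t-E)H$, which is nonnegative and continuous on $\overline{\Omega}$. Apply \eqref{eq. angular} with $f(s)=s-s^{2}$, together with \eqref{eq. radial}. By \eqref{eq. exponents} and Lemma~\ref{lem. Hopf},
    \begin{equation*}
        -\Delta Z=r^{\phi-2}\big[2|\nabla E|^{2}-\lambda E^{2}+bE\big]\geq r^{\phi-2}\big[2|\nabla E|^{2}+\phi E^{2}\big]\gtrsim r^{\phi-2}.
    \end{equation*}
    Choose a uniform constant $M>0$ with $-M\Delta Z\geq(\lambda+1)r^{\phi-2}$, and put
    \begin{equation*}
        \overline{U}=W+MF(A)Z.
    \end{equation*}
    By \eqref{eq. P}, we have $F(A)\geq P(E)\geq E^{2}m(E)^{-\gamma}$. Hence \eqref{eq. W} and Lemma~\ref{lem. Hopf} give
    \begin{align*}
        -\Delta\overline{U}&\geq r^{\phi-2}\big[m(E)^{-\gamma}|\nabla E|^{2}+F(A)\big]\\
        &\geq\big(r^{\phi}m(E)\big)^{-\gamma}\big(|\nabla E|^{2}+E^{2}\big)\gtrsim\overline{U}^{\,-\gamma}.
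    \end{align*}
    Since $\overline{U}\geq0=U$ on $\partial\Omega$, Lemma~\ref{lem. comparison} yields $U\lesssim\overline{U}$. It remains to note that $W\lesssim(rE)^{\phi}+AH$ and $Z\leq(1+t)H$.
\end{proof}

\begin{lemma}[Lower bound]\label{lem. lower}
    For every $A\geq1$,
    \begin{equation*}
        U\gtrsim(rE)^{\phi}+\min\{A,tF(A)\}H\quad\mbox{in }\Omega\cap B_{1/4}.
    \end{equation*}
\end{lemma}
\begin{proof}
    By Lemma~\ref{lem. rough}, \eqref{eq. distance} and Lemma~\ref{lem. Hopf},
    \begin{equation}\label{eq. easy lower}
        U\gtrsim\dist(x,\partial\Omega)^{\phi}\sim(rE)^{\phi}\quad\mbox{for }r\leq\tfrac12.
    \end{equation}
    Let $\varepsilon=\frac{\lambda F(A)}{(b+1)A}$. Since $\lambda F(A)\leq\lambda\int_{0}^{1}y^{\phi-1}dy=\lambda/\phi<b$, we have $0<\varepsilon<1$. Therefore \eqref{eq. P} gives
    \begin{equation}\label{eq. epsilon}
        A\varepsilon(b+\varepsilon)E\leq\lambda F(A)E\leq\lambda P(E).
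    \end{equation}
    In $\Omega\cap B_{1/2}$, put
    \begin{equation*}
        \underline{U}=W-A(2r)^{\varepsilon}H=r^{\phi}\big(V(E)-AE\big)+A\big(1-(2r)^{\varepsilon}\big)H.
    \end{equation*}
    Both terms on the right are positive, so $0<\underline{U}\leq W\lesssim r^{\phi}m(E)$. By \eqref{eq. radial}, \eqref{eq. W}, \eqref{eq. epsilon} and Lemma~\ref{lem. Hopf},
    \begin{align*}
        -\Delta\underline{U}&=r^{\phi-2}\big[m(E)^{-\gamma}|\nabla E|^{2}-\lambda P(E)+A\varepsilon(b+\varepsilon)(2r)^{\varepsilon}E\big]\\
        &\leq\big(r^{\phi}m(E)\big)^{-\gamma}|\nabla E|^{2}\lesssim\underline{U}^{-\gamma}.
    \end{align*}
    On $\partial Cone_{\Sigma}$ we have $\underline{U}=0$. On $\{r=\frac12\}$ we have $\underline{U}=r^{\phi}(V(E)-AE)\lesssim(rE)^{\phi}\lesssim U$, by \eqref{eq. V} and \eqref{eq. easy lower}. Thus Lemma~\ref{lem. comparison} gives $U\gtrsim\underline{U}$ in $\Omega\cap B_{1/2}$.

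    If $r\leq\frac14$, then $2r\leq r^{1/2}=e^{-t/2}$, and so
    \begin{equation*}
        U\gtrsim A\big(1-e^{-\varepsilon t/2}\big)H\gtrsim A\min\{1,\varepsilon t\}H\sim\min\{A,tF(A)\}H.
    \end{equation*}
    Adding \eqref{eq. easy lower} completes the proof.
\end{proof}

\section{Proof of the main result}\label{sec. proof}
\begin{proof}[Proof of Theorem~\ref{thm. main}]
    We compute $F(A)$ and then treat the two regions.
    \begin{itemize}
        \item Step 1: The size of $F(A)$.

        The two branches of $m$ meet at $s_{0}=A^{\frac{1+\gamma}{1-\gamma}}\leq1$, and $s_{0}^{\phi}=A^{-\gamma}s_{0}^{2-\gamma}=A^{\frac{2}{1-\gamma}}$. Splitting the integral at $s_{0}$, we find for all $A\geq1$ that
        \begin{equation}\label{eq. F}
            F(A)=A^{-\gamma}\Big(\frac{s_{0}^{2-\gamma}}{\phi}+\int_{s_{0}}^{1}y^{1-\gamma}dy\Big)\sim\begin{cases}
                A^{-\gamma},&\mbox{if }1<\gamma<2,\\
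                A^{-2}(1+\ln A),&\mbox{if }\gamma=2,\\
                A^{\frac{2}{1-\gamma}},&\mbox{if }\gamma>2.
            \end{cases}
        \end{equation}

        \item Step 2: The estimate in $\Omega\cap B_{1/16}$.

        Fix a point $x$ in this set. Then $t>\ln16>e$ and $a(t)\geq1$. In each of the three cases, \eqref{eq. F} shows that
        \begin{equation*}
            tF(a(t))\sim a(t),
        \end{equation*}
        where for $\gamma=2$ we use $1+\ln a(t)\sim\ln t$. Apply Lemmas~\ref{lem. upper} and~\ref{lem. lower} with $A$ equal to the number $a(t)$, and evaluate both at $x$. As $E\sim\eta$, we obtain
        \begin{equation*}
            U(x)\sim(rE)^{\phi}+a(t)H\sim r^{\phi}\max\{\eta^{\phi},a(t)\eta\}.
        \end{equation*}
        The maximum equals $\eta^{\phi}$ exactly when $\eta\leq a(t)^{\frac{1+\gamma}{1-\gamma}}=\tau(t)$. Also $r\eta\sim\dist(x,\partial\Omega)$ by \eqref{eq. distance}. This proves the second and third lines of the estimate.

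        \item Step 3: The estimate in $\Omega\setminus B_{1/16}$.

        Here $t\leq\ln16$, so Lemma~\ref{lem. upper} with $A=1$ gives $U\lesssim(rE)^{\phi}\sim\dist(x,\partial Cone_{\Sigma})^{\phi}$. Lemma~\ref{lem. rough} gives $U\lesssim(1-r)^{\phi}$ and $U\gtrsim\dist(x,\partial\Omega)^{\phi}$. By \eqref{eq. distance}, these three bounds prove the first line.\qedhere
    \end{itemize}
\end{proof}

\appendix
\section{Notations and conventions}\label{sec. notations}
The class of cones and the meaning of a uniform constant are those of \cite{WZ}.

\begin{defn}[$C^{1,1}$ epigraphical cones]
    These are the cones of the form $\{x_{n}>g(x')\}$, where $g$ is positively homogeneous of degree one and of class $C^{1,1}$ on the annulus $B_{2}'\setminus B_{1}'\subseteq\mathbb{R}^{n-1}$. The norms of such a cone are $L=\|g\|_{C^{0,1}(B_{2}'\setminus B_{1}')}$ and $K=[g]_{C^{1,1}(B_{2}'\setminus B_{1}')}$.
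\end{defn}

\begin{defn}[Uniform constants]
    A positive constant is uniform when it is determined by $(n,\gamma,L,K)$. We write $p\lesssim q$, or $q\gtrsim p$, if $p\leq Cq$ with $C$ uniform. We write $p\sim q$ if $p\lesssim q\lesssim p$.
\end{defn}

Let $d(x)=\dist(x,\partial Cone_{\Sigma})$. If $\alpha$ is the spherical distance from $x/|x|$ to $\partial\Sigma$, then $d(x)=r\sin(\min\{\alpha,\frac{\pi}{2}\})$. Consequently, for $x\in\Omega$,
\begin{equation}\label{eq. distance}
    d(x)\sim r\eta(x),\qquad\dist(x,\partial\Omega)=\min\{d(x),1-r\},
\end{equation}
and the minimum equals $d(x)$ when $r\leq\frac12$.

\section{Review of useful facts}\label{sec. review}
The three lemmas below are standard. The first two are versions of \cite[Lemmas 2.1 and 2.2]{GLZ25} and of the comparison with a half-space solution.

\begin{lemma}[Maximum principle]\label{lem. comparison}
    Let $\mathcal{D}\subseteq\Omega$ be open, and let $v\in C^{2}(\mathcal{D})\cap C(\overline{\mathcal{D}})$ be positive in $\mathcal{D}$. If $-\Delta v\gtrsim v^{-\gamma}$ in $\mathcal{D}$ and $v\gtrsim U$ on $\partial\mathcal{D}$, then $v\gtrsim U$ in $\mathcal{D}$. The same is true with all three inequalities reversed.
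\end{lemma}
\begin{proof}
    A large uniform multiple $w$ of $v$ satisfies $-\Delta w\geq w^{-\gamma}$ in $\mathcal{D}$ and $w\geq U$ on $\partial\mathcal{D}$. At a positive maximum of $U-w$ we would have $0\leq-\Delta(U-w)\leq U^{-\gamma}-w^{-\gamma}<0$. Hence $U\leq w$. For the reversed statement, take a small multiple $w$ of $v$ and consider $w-U$.
\end{proof}

\begin{lemma}[Rough bounds]\label{lem. rough}
    For $x\in\Omega$, we have $\dist(x,\partial\Omega)^{\phi}\lesssim U(x)\lesssim(1-|x|)^{\phi}$.
\end{lemma}
\begin{proof}
    Let $\delta=\dist(x,\partial\Omega)$. The function $v(y)=\delta^{\phi-2}(\delta^{2}-|y-x|^{2})$ vanishes on $\partial B_{\delta}(x)$ and satisfies $-\Delta v=2n\delta^{-\phi\gamma}\leq2nv^{-\gamma}$ in $B_{\delta}(x)$. The function $w(y)=(1-y\cdot\frac{x}{|x|})^{\phi}$ satisfies $-\Delta w=\phi(1-\phi)w^{-\gamma}$ in $\Omega$. Apply Lemma~\ref{lem. comparison} to each of them, and set $y=x$.
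\end{proof}

\begin{lemma}[Hopf estimates for the first eigenfunction]\label{lem. Hopf}
    On $\Sigma$, we have $E\sim\eta$ and $|\nabla E|^{2}+E^{2}\sim1$.
\end{lemma}
\begin{proof}
    We recall the usual argument, to confirm that the constants are uniform. On $\partial Cone_{\Sigma}$ we have $|x'|\sim|x|$, so its part in $\{\frac14<r<4\}$ is a $C^{1,1}$ graph with uniform bounds. The harmonic function $H$ vanishes on this graph, and $0\leq H\leq4$ for $r<4$. The $C^{1,\alpha}$ estimate up to such a boundary portion \cite[Corollary 8.36]{GT} gives
    \begin{equation}\label{eq. C1alpha}
        \|H\|_{C^{1,1/2}(\overline{Cone_{\Sigma}}\cap\{1/2\leq r\leq2\})}\lesssim1.
    \end{equation}
    Hence $|\nabla E|\lesssim1$ and $E\lesssim d$ on $\Sigma$. In particular, $d\gtrsim1$ at a point of $\Sigma$ where $E=1$.

    Any two points of $Cone_{\Sigma}\cap B_{2}\cap\{d\geq\rho\}$ are joined within $\{d\geq\rho\}$ by a path of uniformly bounded length: go up, across and down. So the interior Harnack inequality gives $H\gtrsim1$ on this set, for each uniform $\rho$.

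    Each $z\in\partial Cone_{\Sigma}$ with $\frac12\leq|z|\leq1$ has an interior tangent ball of uniform radius $\rho_{0}\leq\frac14$. We have just seen that $H\gtrsim1$ on the concentric ball of half the radius. Hopf's barrier \cite[Lemma 3.4]{GT} then yields $H(z+s\nu)\gtrsim s$ for $0\leq s\leq\rho_{0}$, where $\nu$ is the inner normal at $z$. It follows that $E\sim d\sim\eta$ on $\Sigma$, and that $|\nabla H(z)|\gtrsim1$.

    By \eqref{eq. C1alpha}, there is now a uniform $d_{0}$ such that $|\nabla E|^{2}+\phi^{2}E^{2}=|\nabla H|^{2}\gtrsim1$ on $\Sigma\cap\{d\leq d_{0}\}$. On the rest of $\Sigma$ we have $E\gtrsim1$.
\end{proof}

\end{document}
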